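\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Optimal boundary estimates for fractional perimeter]{Optimal boundary estimates for sets of finite fractional perimeter and nonlocal minimal surfaces in metric measure spaces}
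\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E36, 49Q20, 28A78}
\keywords{Fractional perimeter, nonlocal minimal surfaces, Assouad codimension, metric measure space}

\begin{abstract}
In an arbitrary doubling metric measure space, we characterize the sets of finite $s$-perimeter, $0<s<1$, by a multiscale version of Federer's criterion. We show that the subsets of their measure-theoretic boundaries are exactly the null sets of the codimension $s$ Hausdorff measure. We then prove, with no connectedness assumption, that nonlocal minimal surfaces are porous on both sides and have Assouad codimension strictly larger than $s$. In linearly locally connected spaces we prove the converse: every set with these two properties is a local minimizer after a bi-Lipschitz change of the metric. In particular, for metrics on $\R^n$ bi-Lipschitz equivalent to the Euclidean one, every dimension in $(n-1,n-s)$ occurs for a nonlocal minimal surface, and $n-s$ does not. Minimizers of locally infinite perimeter also occur in geodesic spaces supporting a $(1,1)$-Poincar\'e inequality.
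\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a doubling metric measure space, with doubling constant $C_\mu$, and let $0<s<1$. The $s$-perimeter of a measurable set $E\subset X$ is the Besov energy
\[
P_s(E,X)=\|\chi_E\|_{B^s_{1,1}(X)}=\int_X\int_X\frac{|\chi_E(x)-\chi_E(y)|}{d(x,y)^s\mu(B(x,d(x,y)))}\,d\mu(y)\,d\mu(x).
\]
In this paper we determine how large the boundary of $E$ can be when this energy is finite, and when $E$ minimizes it.

For the classical perimeter, the first question is answered by Federer's criterion: the perimeter is finite exactly when the measure-theoretic boundary $\partial^*E$ has finite codimension $1$ Hausdorff measure. Ambrosio \cite{A} and Lahti \cite{L} extended this to complete doubling spaces with a $(1,1)$-Poincar\'e inequality. In the fractional case, Kline \cite{K} proved two one-sided statements. The first \cite[Theorem~1.1]{K} extends a theorem of Visintin \cite{V}: under the connectedness condition LLC-1, a bounded set has finite $s$-perimeter if its regularized boundary $\partial^+E$ has upper Minkowski codimension greater than $s$. The second \cite[Theorem~1.2]{K} says that, for compact $X$, finite $s$-perimeter implies $\Ha^{-s}(\partial^*E)=0$. The definitions are recalled in Section~\ref{sec:prelim}.

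Both statements follow from a single necessary and sufficient condition. For $\gamma,r>0$, let
\[
\partial_{\gamma,r}E:=\left\{x\in X:\gamma\le\frac{\mu(B(x,r)\cap E)}{\mu(B(x,r))}\le1-\gamma\right\}.
\]

\begin{thm}\label{thm:Federer}
Let $(X,d,\mu)$ be a doubling metric measure space, let $0<s<1$, and let $0<\gamma\le1/(4C_\mu^3)$. Then for every measurable $E\subset X$,
\[
P_s(E,X)\simeq\int_0^\infty\frac{\mu(\partial_{\gamma,r}E)}{r^s}\,\frac{dr}{r},
\]
with comparison constants depending only on $s$, $\gamma$, and $C_\mu$.
\end{thm}

\noindent For quasiballs in $\R^n$, Faraco and Rogers \cite{FR} obtained such a formula with the $r$-neighborhood of $\partial E$ in place of $\partial_{\gamma,r}E$. Our proof is a stopping time argument of the kind used for the fractional boxing inequality in \cite{PS,KLLZ}. The next result removes compactness from \cite[Theorem~1.2]{K} and shows that, in every doubling space, no smaller class of exceptional sets will do.

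\begin{thm}\label{thm:null}
Let $(X,d,\mu)$ be a doubling metric measure space, let $0<s<1$, and let $N\subset X$. There exists $E\subset X$ with $\chi_E\in B^s_{1,1}(X)$ and $N\subset\partial^*E$ if and only if $\Ha^{-s}(N)=0$.
\end{thm}

\noindent The ``only if'' part also follows from Lebesgue point theorems, of Ponce and Spector \cite{PS} in $\R^n$ and of Hashash and Poliakovsky \cite{HP} in Ahlfors regular spaces. For the ``if'' part we adapt the construction with nested open sets familiar from Zahorski's work on nondifferentiability sets \cite{Za}.

Most of the paper concerns the second question, that is, minimizers of the functional $\J^s_\Omega$ of Caffarelli, Roquejoffre, and Savin \cite{CRS}. In $\R^n$, their boundaries have dimension $n-1$ \cite{CRS}, and they have locally finite classical perimeter \cite{CSV}; see \cite{DSVV} for the regularity of almost minimizers. In doubling spaces, Kline proved uniform density estimates when $X$ is connected and porosity when $X$ is LLC-1 \cite[Theorems~1.5 and~1.7]{K}. For compact LLC-1 spaces and minimizers of finite $s$-perimeter, he deduced that $\Ha^{-s}(\partial E\cap\Omega)=0$. Lahti, Li, and Nguyen \cite{LLN} have since proved a weak Harnack inequality for subminimizers in complete connected spaces. We show that the boundary of a minimizer is smaller by a power, and that connectedness is not needed. Call $E$ \emph{normalized} if $\partial E=\partial^+E$. This can always be arranged by changing $E$ on a null set.

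\begin{thm}\label{thm:gap}
Let $(X,d,\mu)$ be a doubling metric measure space and let $0<s<1$. There exist $C\ge1$ and $t\in(s,1)$, depending only on $s$ and $C_\mu$, with the following property. Let $\Omega$ be a bounded open set, let $E$ be a normalized minimizer of $\J_\Omega^s$, let $x_0\in\partial E$, and suppose that $B(x_0,2R)\subset\Omega$. Then there are $y,z\in X$ such that
\begin{equation}\label{eq:porous}
B(y,R/C)\subset B(x_0,R)\cap E\quad\text{and}\quad B(z,R/C)\subset B(x_0,R)\setminus E,
\end{equation}
and for all $0<r\le R$,
\begin{equation}\label{eq:decay}
\mu(\{x\in B(x_0,R):\dist(x,\partial E)<r\})\le C\left(\frac rR\right)^t\mu(B(x_0,R)).
\end{equation}
Moreover, $\chi_E\in B^{s'}_{1,1}(B(x_0,R))$ and $\Ha^{-s'}(\partial E\cap\Omega)=0$ for all $0<s'<t$.
\end{thm}

\noindent Estimate \eqref{eq:decay} says that $\partial E$ has lower Assouad codimension at least $t$, locally in $\Omega$. We obtain it by showing that minimizers satisfy an integral condition of Aikawa type. That such conditions improve themselves is known from the theory of Hardy inequalities \cite{KZ,Leh}, and we give a direct proof of the local version we need.

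One would like to take $t=1$, at least when $X$ supports a $(1,1)$-Poincar\'e inequality. This is suggested by the Euclidean theory and by the results of \cite{KKLS} for the local perimeter in metric spaces. It is false. In fact, Theorem~\ref{thm:gap} has a converse.

\begin{thm}\label{thm:char}
Let $(X,d,\mu)$ be a doubling metric measure space satisfying the LLC-1 condition, let $0<s<1$, and let $E\subset X$ be normalized with $\partial E\ne\varnothing$. The following are equivalent.
\begin{enumerate}
\item[(a)] There exist $r_0>0$ and a metric $\wt d$ on $X$, bi-Lipschitz equivalent to $d$, such that in $(X,\wt d,\mu)$ the set $E$ minimizes $\J^s_\Omega$ for every bounded open $\Omega\subset\{x:\dist(x,\partial E)<r_0\}$.
\item[(b)] There exist $R_0>0$, $C\ge1$, and $t>s$ such that \eqref{eq:porous} and \eqref{eq:decay} hold for all $x_0\in\partial E$ and $0<r\le R<R_0$.
\end{enumerate}
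Furthermore, (a) holds with $r_0=\infty$ if and only if (b) holds with $R_0=\infty$. The metric in (a) can be chosen so that $E$ is, up to null sets, the only minimizer with its exterior data.
\end{thm}

\noindent Doubling, linear local connectedness, Ahlfors regularity, and Poincar\'e inequalities are all bi-Lipschitz invariant. So none of these hypotheses forces more regularity than Theorem~\ref{thm:gap} provides. The closest result known to us is the geometric characterization of quasiminimizers of the classical perimeter in $\R^n$ by David and Semmes \cite{DS}. The difficulty in Theorem~\ref{thm:char} is that $E$ must be an exact minimizer, while the measure is fixed and the kernel is dictated by the metric. We deform the metric so that, within each Whitney cube of $X\setminus\partial E$, the measure of balls grows very quickly over a short range of radii. This makes the interaction within $E$ and within its complement as strong as we please, while the interaction between them stays bounded.

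When $X$ is Ahlfors $n$-regular, Theorem~\ref{thm:gap} gives $\dim_\Ha(\partial E\cap\Omega)<n-s$. This bound is optimal.

\begin{thm}\label{thm:examples}
Let $0<s<1$ and $0<\alpha<1-s$. In each of the following settings, there is a normalized set $E$ which minimizes $\J_\Omega^s$ for every bounded open $\Omega$ and has infinite perimeter in every ball centered on $\partial E$.
\begin{enumerate}
\item[(i)] The space is $\R^n$, for any $n\ge1$, with Lebesgue measure and a suitable metric bi-Lipschitz equivalent to the Euclidean one, and $\dim_\Ha\partial E=n-1+\alpha$.
\item[(ii)] The space is a suitable complete, geodesic, Ahlfors $1$-regular space supporting a $(1,1)$-Poincar\'e inequality, and $\dim_\Ha\partial E=\alpha$.
\end{enumerate}
\end{thm}

\noindent We do not know whether such examples exist for the Euclidean metric itself with a doubling weight.

Section~\ref{sec:prelim} contains definitions and elementary estimates. Theorems~\ref{thm:Federer} and~\ref{thm:null} are proved in Section~\ref{sec:size}, Theorem~\ref{thm:gap} in Section~\ref{sec:regularity}, and Theorem~\ref{thm:char} in Section~\ref{sec:char}. The examples are constructed in Section~\ref{sec:examples}.

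\section{Preliminaries}\label{sec:prelim}

\subsection{Doubling measures, connectedness, and dyadic cubes}
Balls are open, $\mu$ is Borel regular, and $0<\mu(B(x,2r))\le C_\mu\mu(B(x,r))<\infty$ for all $x\in X$ and $r>0$. We do not assume that $X$ is complete. The Lebesgue differentiation theorem holds in this setting. Also, for each $r>0$, any set can be covered by countably many balls of radius $r$ centered in the set, with overlap bounded in terms of $C_\mu$; see \cite{HKST}. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. Until Section~\ref{sec:char}, these constants depend only on $s$ and $C_\mu$.

The space is \emph{LLC-1} if there is $C_L\ge1$ such that any two points of a ball $B(x,r)$ lie in a connected subset of $B(x,C_Lr)$. Such a space is connected, so by \cite[Corollary~3.8]{BB} there is $\vartheta>0$ with
\begin{equation}\label{eq:reverse}
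\mu(B(x,r))\lesssim(r/R)^\vartheta\mu(B(x,R)),\qquad0<r\le R<2\diam X.
\end{equation}

We will use Christ's dyadic cubes \cite[Theorem~11]{Ch}. There are constants $0<b<1$ and $C,c,\vartheta'>0$, and for each $k\in\Z$ a countable family of disjoint open sets covering almost all of $X$, called the cubes of generation $k$, with the following properties. Each cube is contained in exactly one cube of each earlier generation. Setting $\ell(Q):=Cb^k$ for $Q$ of generation $k$, we have $\diam Q\le\ell(Q)$, the cube $Q$ contains a ball of radius $c\ell(Q)$, and
\begin{equation}\label{eq:thin}
\mu(\{x\in Q:\dist(x,X\setminus Q)\le\tau\ell(Q)\})\lesssim\tau^{\vartheta'}\mu(Q),\qquad\tau>0.
\end{equation}
A cube is always considered together with its generation.

\subsection{Densities, boundaries, and Hausdorff measure}
We write $E^c=X\setminus E$ and call $E$ and $E^c$ the two \emph{phases}. Let
\[
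\theta_E(x,r):=\frac{\mu(B(x,r)\cap E)}{\mu(B(x,r))},\qquad m_E(x,r):=\min\{\theta_E(x,r),\theta_{E^c}(x,r)\},
\]
so that $\partial_{\gamma,r}E=\{m_E(\cdot,r)\ge\gamma\}$. These functions are Borel in $(x,r)$ and left continuous in $r$. The \emph{regularized boundary} $\partial^+E$ is the set of $x$ with $m_E(x,r)>0$ for all $r>0$. The \emph{measure-theoretic boundary} $\partial^*E$ is the set of $x$ at which both $\theta_E(x,r)$ and $\theta_{E^c}(x,r)$ have positive upper limit as $r\to0^+$. Every measurable set agrees almost everywhere with a normalized one \cite[Lemma~2.7]{K}. If $E$ is normalized and $m_E(x,r)=0$, then $B(x,r)$ lies in one phase, since it contains neither a boundary point nor an interior point of the phase which is null there.

The \emph{codimension $t$ Hausdorff measure} is $\Ha^{-t}=\lim_{r\to0^+}\Ha^{-t}_r$, where $\Ha^{-t}_r(A)$ is the infimum of $\sum_i\mu(B_i)\rad(B_i)^{-t}$ over countable covers of $A$ by balls of radius at most $r$. The Besov space $B^s_{1,1}$ consists of the integrable functions of finite Besov energy.

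\subsection{The kernel and the functional $\J_\Omega^s$}
As in \cite{K}, set
\[
K_s(x,y):=\frac{2}{d(x,y)^s[\mu(B(x,d(x,y)))+\mu(B(y,d(x,y)))]}
\]
and $L_s(A,B):=\int_A\int_BK_s\,d\mu\,d\mu$. By doubling, $P_s(E,X)\simeq L_s(E,E^c)$. The next two inequalities hold for any metric and involve no doubling constant:
\begin{gather}
K_s(x,y)\ge\frac1{r^s\mu(B(x,2r))}\qquad\text{if }0<d(x,y)\le r,\label{eq:Klower}\\
\int_{X\setminus B(x,r)}K_s(x,y)\,d\mu(y)\le2\sum_{j=0}^\infty\frac1{(2^jr)^{s}}\,\frac{\mu(B(x,2^{j+1}r))}{\mu(B(x,2^jr))}.\label{eq:tail}
\end{gather}
By doubling, the right side of \eqref{eq:tail} is $\lesssim r^{-s}$.

\begin{lem}\label{lem:radius}
For every measurable $A\subset X$ and every ball $B(z,r)$, there is $r'\in(r,2r)$ such that
\[
L_s(A\cap B(z,r'),X\setminus B(z,r'))\lesssim r^{-s}\mu(A\cap B(z,2r)).
\]
\end{lem}

\begin{proof}
This is the averaging argument of \cite[Section~6]{K}. By \eqref{eq:tail} and Tonelli's theorem, the mean of the left side over $r'\in(r,2r)$ is at most a constant times
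\[
\frac1r\int_{A\cap B(z,2r)}\int_{d(x,z)}^{2r}\frac{dr'}{(r'-d(x,z))^s}\,d\mu(x)\lesssim r^{-s}\mu(A\cap B(z,2r)).\qedhere
\]
\end{proof}

For a bounded open set $\Omega$, let
\[
\J^s_\Omega(E):=L_s(E\cap\Omega,E^c)+L_s(E\setminus\Omega,\Omega\setminus E).
\]
We call $E$ a \emph{minimizer} if $\J_\Omega^s(E)<\infty$ and $\J_\Omega^s(E)\le\J_\Omega^s(F)$ for all measurable $F$ with $F\setminus\Omega=E\setminus\Omega$. Then $E^c$ is also a minimizer. Each competitor has the form $F=(E\setminus A)\cup A'$ with $A\subset E\cap\Omega$ and $A'\subset\Omega\setminus E$. If $\J_\Omega^s(E)<\infty$, then
\begin{equation}\label{eq:difference}
\begin{split}
\J_\Omega^s(F)-\J_\Omega^s(E)={}&L_s(A,E\setminus A)-L_s(A,E^c\setminus A')\\
&+L_s(A',E^c\setminus A')-L_s(A',E\setminus A),
\end{split}
\end{equation}
and the subtracted terms are finite. In particular, as observed in \cite{CRS}, a minimizer satisfies
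\begin{equation}\label{eq:sub}
L_s(A,E^c)\le L_s(A,E\setminus A)\qquad\text{for all measurable }A\subset E\cap\Omega.
\end{equation}

\section{The boundary of a set of finite $s$-perimeter}\label{sec:size}

\begin{proof}[Proof of Theorem~\ref{thm:Federer}]
Let $\omega(x,r):=\fint_{B(x,r)}|\chi_E(x)-\chi_E(y)|\,d\mu(y)$, so that $m_E=\min\{\omega,1-\omega\}$. By Tonelli's theorem,
\[
\gamma\int_0^\infty\mu(\partial_{\gamma,r}E)\frac{dr}{r^{1+s}}\le\int_X\int_0^\infty\omega(x,r)\frac{dr}{r^{1+s}}\,d\mu(x)\le\frac1sP_s(E,X).
\]

For the other inequality, let $a:=1/(4C_\mu^2)$ and
\[
\rho(x):=\inf\{r>0:\omega(x,r)>a\}\in[0,\infty].
\]
The infimum may be taken over rational $r$, so $\rho$ is measurable. By the Lebesgue differentiation theorem, $\rho>0$ almost everywhere. Let $x\in E$, $y\in E^c$, and $r=d(x,y)$. Either $\omega(x,r)\ge1/2$, or
\[
\mu(E\cap B(y,2r))\ge\mu(E\cap B(x,r))\ge\tfrac12\mu(B(x,r))\ge2a\,\mu(B(y,2r)).
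\]
In both cases $\min\{\rho(x),\rho(y)\}\le2d(x,y)$. The symmetry of $K_s$ and \eqref{eq:tail} now give
\begin{equation}\label{eq:rho}
L_s(E,E^c)\le\int_X\int_{X\setminus B(x,\rho(x)/2)}K_s(x,y)\,d\mu(y)\,d\mu(x)\lesssim\int_X\rho^{-s}\,d\mu.
\end{equation}

Suppose that $\rho(x)<r<2\rho(x)$. There is $r'\in[\rho(x),r)$ with $\omega(x,r')>a$, and so $\omega(x,r)\ge a/C_\mu$. Also $\omega(x,r/2)\le a$, and so $1-\omega(x,r)\ge(1-a)/C_\mu$. Hence $x\in\partial_{\gamma,r}E$. It follows that
\[
\rho(x)^{-s}\lesssim\int_0^\infty\chi_{\partial_{\gamma,r}E}(x)\frac{dr}{r^{1+s}}
\]
whenever $\rho(x)>0$. Inserting this in \eqref{eq:rho} finishes the proof.
\end{proof}

\begin{remark}
Let $X$ be LLC-1, and let $E$ be normalized with $\mu(E)<\infty$. Then $\partial_{\gamma,r}E$ lies in the $C_Lr$-neighborhood of $\partial^+E$. Also $\gamma\mu(\partial_{\gamma,r}E)\le\int_X\theta_E(x,r)\,d\mu(x)\le C_\mu\mu(E)$. Thus $P_s(E,X)<\infty$ as soon as
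\[
\int_0^1\mu(\{x:\dist(x,\partial^+E)<r\})\frac{dr}{r^{1+s}}<\infty.
\]
This contains \cite[Theorem~1.1]{K}, whose hypothesis makes the measure in the integrand $O(r^t)$ for some $t>s$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Suppose first that $P_s(E,X)<\infty$. We show that $\Ha^{-s}(\partial^*E)=0$. A phase which fills at least half of $B(x,r)$ has density at least $1/(2C_\mu)$ in $B(x,r')$ for $r\le r'\le2r$. So if $m_E(x,r)\to0$ as $r\to0^+$, then the same phase is in the majority for all small $r$, and $x\notin\partial^*E$. It therefore suffices to fix a small $\gamma>0$ and to show that $\limsup_{k\to\infty}D_k$ is $\Ha^{-s}$-null, where
\[
D_k:=\bigcup_{2^{-k-1}<r\le2^{-k}}\partial_{\gamma,r}E.
\]
Put $\gamma'=\gamma/C_\mu^4$. If $x\in D_k$, then doubling gives $B(x,2^{-k})\subset\partial_{\gamma',r}E$ for all $r\in[2^{1-k},2^{2-k}]$. Covering $D_k$ by such balls with bounded overlap, we get
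\[
\Ha^{-s}_{2^{-k}}(D_k)\lesssim\int_{2^{1-k}}^{2^{2-k}}\mu(\partial_{\gamma',r}E)\frac{dr}{r^{1+s}}.
\]
The right side is summable in $k$ by Theorem~\ref{thm:Federer}. Hence $\Ha^{-s}_{2^{-j}}(\bigcup_{k\ge j}D_k)\to0$ as $j\to\infty$, as required.

Conversely, let $\Ha^{-s}(N)=0$. We claim that for every open $O\supset N$ and $\eps>0$, there is an open set $U$ with $N\subset U\subset O$ and $\mu(U)+P_s(U,X)\lesssim\eps$. For $i\ge1$, cover $\{x\in N:B(x,4/i)\subset O\}$ by balls $B$ which meet this set, have radius at most $1/i$, and satisfy $\sum\mu(B)\rad(B)^{-s}<2^{-i}\eps$. Their doubles lie in $O$. By Lemma~\ref{lem:radius} with $A=X$, each $B$ lies in a ball $B'\subset2B$ with $\mu(B')+P_s(B',X)\lesssim\mu(B)\rad(B)^{-s}$. Since $P_s$ is countably subadditive, the union of all the balls $B'$ proves the claim.

We now choose open sets $U_1\supset U_2\supset\dots\supset N$ with $\mu(U_j)+P_s(U_j,X)\le2^{-j}$. The claim gives $U_1$. Given $U_j$, define for $x\in U_j$
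\[
r_j(x):=\tfrac12\min\{2^{-j},\dist(x,X\setminus U_j)\},\qquad W_j(x):=1/\mu(B(x,r_j(x))).
\]
As $r_j$ is $\frac12$-Lipschitz, $W_j\simeq W_j(x)$ on $B(x,r_j(x))$. Thus $U_j$ is a countable union of open sets on which $W_j$ is bounded. Since $N$ lies in open sets of arbitrarily small measure, there is an open set $O$ with $N\subset O\subset U_j$ and $\int_OW_j\,d\mu\le2^{-j}$. Use the claim to choose $U_{j+1}\subset O$. Then for $x\in N$,
\[
B(x,r_j(x))\subset U_j\quad\text{and}\quad\theta_{U_{j+1}}(x,r_j(x))\lesssim2^{-j}.
\]
Let $E:=\bigcup_{j\text{ odd}}(U_j\setminus U_{j+1})$. Then $\mu(E)+P_s(E,X)\le1$. For $x\in N$, the density $\theta_E(x,r_j(x))$ tends to $1$ along odd $j$ and to $0$ along even $j$. Hence $N\subset\partial^*E$.
\end{proof}

\section{Improved regularity of minimizers of $\J_\Omega^s$}\label{sec:regularity}

In this section $X$ is any doubling metric measure space, and $E$ is a normalized minimizer of $\J_\Omega^s$ with $\partial E\ne\varnothing$. Applying \eqref{eq:sub} to $E\cap B(z,r')$, with $r'$ given by Lemma~\ref{lem:radius}, we obtain
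\begin{equation}\label{eq:Cacc}
L_s(E\cap B(z,r),E^c)\lesssim r^{-s}\mu(E\cap B(z,2r))\qquad\text{if }B(z,2r)\subset\Omega.
\end{equation}
The same holds with the phases exchanged. We first prove a density estimate. In place of the fractional Sobolev--Poincar\'e inequality used in \cite{K}, which requires reverse doubling, we use a pointwise bound in the spirit of \cite[Lemma~6.1]{DPV}.

\begin{lem}\label{lem:density}
There is $\gamma_0>0$, depending only on $s$ and $C_\mu$, such that if $B(z,2r)\subset\Omega$ and $m_E(z,r)>0$, then $m_E(z,2r)\ge\gamma_0$.
\end{lem}

\begin{proof}
Let $0<a<1$. By doubling, there is $\gamma_1=\gamma_1(a,C_\mu)>0$ such that $\mu(B(y,a\rho))\ge2\gamma_1\mu(B(x,2\rho))$ whenever $y\in B(x,\rho)$. Suppose that $B(x,2\rho)\subset\Omega$ and $\theta_E(x,2\rho)\le\gamma_1$. Then $\theta_E(y,a\rho)\le1/2$ for $y\in B(x,\rho)$, and so \eqref{eq:Klower} and \eqref{eq:Cacc} give
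\[
(a\rho)^{-s}\mu(E\cap B(x,\rho))\lesssim L_s(E\cap B(x,\rho),E^c)\lesssim\rho^{-s}\mu(E\cap B(x,2\rho)).
\]
Fix $a$ so small that this implies $\theta_E(x,\rho)\le\frac12\theta_E(x,2\rho)$.

Let $\gamma_0:=\gamma_1/C_\mu^2$. If $\theta_E(z,2r)<\gamma_0$, then $\theta_E(x,r)\le\gamma_1$ for every $x\in B(z,r)$. By iteration, $\theta_E(x,2^{-j}r)\to0$. Hence $\mu(E\cap B(z,r))=0$, contrary to our assumption. The same argument applies to $E^c$.
\end{proof}

Without LLC-1, the two phases may come close to each other far from $\partial E$. We therefore work with
\[
\Delta(x):=\inf\{r>0:m_E(x,r)>0\}.
\]
This function is $1$-Lipschitz, satisfies $\Delta\le\dist(\cdot,\partial E)$, and $B(x,\Delta(x))$ lies in one phase.

\begin{lem}\label{lem:Aikawa}
If $B(z,2r)\subset\Omega$, then $\int_{B(z,r)}\Delta^{-s}\,d\mu\lesssim r^{-s}\mu(B(z,r))$.
\end{lem}

\begin{proof}
Let $x\in B(z,r)$ and $\Delta(x)<\rho<r/2$. By Lemma~\ref{lem:density}, $m_E(x,2\rho)\ge\gamma_0$. So by \eqref{eq:Klower},
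\[
\rho^{-s}\lesssim\int_X|\chi_E(x)-\chi_E(y)|K_s(x,y)\,d\mu(y).
\]
Let $\rho$ decrease to $\Delta(x)$, integrate in $x$, and apply \eqref{eq:Cacc} to both phases. This bounds the integral over $\{\Delta<r/2\}$. On the remaining set, $\Delta^{-s}\le(r/2)^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $0<a\le1/2$, to be fixed below. For $j\ge0$, put $r_j:=a^jR/4$ and
\[
U_j:=\{x\in B(x_0,R+4r_j):\Delta(x)<2r_j\},\qquad I_j:=\int_{U_j}\Delta^{-s}\,d\mu.
\]
Cover $U_{j+1}$ by balls of radius $r_j$ centered in $U_{j+1}$, with bounded overlap. These balls lie in $U_j$, and their doubles lie in $B(x_0,2R)$. Lemma~\ref{lem:Aikawa} gives $I_{j+1}\lesssim r_j^{-s}\mu(U_j)$. In particular, $I_1\lesssim R^{-s}\mu(B(x_0,R))<\infty$. For $j\ge1$ we also have
\[
\mu(U_j)=\mu(U_j\setminus U_{j+1})+\mu(U_{j+1})\le(2r_j)^s(I_j-I_{j+1})+(2ar_j)^sI_{j+1}.
\]
Therefore $I_{j+1}\le C_0(I_j-I_{j+1})+C_0a^sI_{j+1}$, with $C_0$ independent of $a$. Fix $a$ so that $C_0a^s\le1/2$. Then
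\[
I_{j+1}\le\frac{2C_0}{1+2C_0}I_j\le a^\eps I_j,\qquad j\ge1,
\]
for some $\eps\in(0,1-s)$ depending only on $s$ and $C_\mu$. With $t:=s+\eps$, we get $\mu(U_j)\le(2r_j)^sI_j\lesssim a^{jt}\mu(B(x_0,R))$ for $j\ge1$. Hence
\begin{equation}\label{eq:Deltadecay}
\mu(\{x\in B(x_0,R):\Delta(x)<r\})\lesssim(r/R)^t\mu(B(x_0,R)),\qquad0<r\le R,
\end{equation}
which implies \eqref{eq:decay}.

By Lemma~\ref{lem:density}, each phase meets $B(x_0,R/2)$ in measure at least $\gamma_0C_\mu^{-1}\mu(B(x_0,R))$. By \eqref{eq:Deltadecay}, if $C\ge2$ is large enough, each phase contains a point of $B(x_0,R/2)$ where $\Delta\ge R/C$. This proves \eqref{eq:porous}.

Finally, let $0<s'<t$. Points $x,y$ in different phases satisfy $d(x,y)\ge\Delta(x)$. By \eqref{eq:tail}, the $B^{s'}_{1,1}$ energy of $\chi_E$ on $B(x_0,R)$ is thus at most a multiple of $\int_{B(x_0,R)}\Delta^{-s'}d\mu$, which is finite by \eqref{eq:Deltadecay}. Covering $\partial E\cap B(x_0,R/2)$ by balls of radius $r$ with bounded overlap, we see from \eqref{eq:decay} that its $\Ha^{-s'}_r$ content is $O(r^{t-s'})$ as $r\to0^+$. Countably many such sets cover $\partial E\cap\Omega$, and so $\Ha^{-s'}(\partial E\cap\Omega)=0$.
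\end{proof}

\section{Characterization of minimizers of $\J_\Omega^s$}\label{sec:char}

Until the proof of Theorem~\ref{thm:char} at the end of this section, we assume that $X$ and $E$ satisfy the hypotheses of that theorem and condition (b). From now on, constants may depend on $X$, $E$, and $s$. Unless we say otherwise, \emph{they do not depend on the parameter $\eta$} introduced below.

Write $\delta:=\dist(\cdot,\partial E)$. By \eqref{eq:decay}, $\mu(\partial E)=0$. Summing \eqref{eq:decay} over dyadic values of $r$ gives
\begin{equation}\label{eq:Aik}
\int_{B(x_0,R)}\delta^{-s}\,d\mu\lesssim R^{-s}\mu(B(x_0,R)),\qquad x_0\in\partial E,\ 0<R<R_0.
\end{equation}
In particular, $\delta^{-s}$ is integrable on bounded sets. By LLC-1, $\delta(x)\le C_Ld(x,y)$ whenever $x$ and $y$ lie in different phases. Hence the signed distance $\sigma:=(\chi_E-\chi_{E^c})\delta$ is $2C_L$-Lipschitz.

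\subsection{Whitney cubes}\label{sec:Whitney}
Let $\W$ be the family of maximal dyadic cubes $Q$ with $\dist(Q,\partial E)\ge2C_L\ell(Q)$. These cubes are disjoint, cover almost all of $X$, and each lies in one phase. They satisfy
\[
2\ell(Q)\le\inf_Q\delta\le\sup_Q\delta\le\tfrac32\inf_Q\delta\lesssim\ell(Q).
\]
Fix a point $x_Q\in Q$ for each $Q\in\W$, and set $w_Q:=\mu(Q)\ell(Q)^{-s}\simeq\int_Q\delta^{-s}d\mu$.

Call $Q\in\W$ \emph{active} if $\ell(Q)<c_1R_0$, where $c_1>0$ is a small constant. For each active $Q$, we choose $\wh Q\in\W$ in the same phase such that
\begin{equation}\label{eq:successor}
2\ell(Q)\le\ell(\wh Q)\le\lambda\ell(Q),\qquad\diam(Q\cup\wh Q)\le\lambda\ell(Q),\qquad\inf_{\wh Q}\delta\ge\inf_Q\delta,
\end{equation}
where $\lambda\ge4$ is a constant. To do so, apply \eqref{eq:porous} at a point $x_0\in\partial E\cap B(x_Q,2\delta(x_Q))$, with $R$ a large fixed multiple of $\ell(Q)$. This gives a ball in $B(x_0,R)$, in the phase of $Q$, on which $R/(2C)\le\delta\le R$. Any cube of $\W$ meeting that ball will do. If $Q$ is not active, put $\wh Q:=Q$.

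Write $P\preceq Q$ if $Q$ occurs in the sequence $P,\wh P,\wh{\wh P},\dots$. If $Q$ is active, then summing a geometric series in \eqref{eq:successor} shows that all cubes $P\preceq Q$ lie in one ball centered on $\partial E$, of radius comparable to $\ell(Q)$. For small $c_1$, this radius is less than $R_0$, and \eqref{eq:Aik} gives
\begin{equation}\label{eq:Carleson}
\sum_{P\preceq Q}w_P\lesssim w_Q\qquad\text{for every active }Q.
\end{equation}

For a sufficiently large constant $C_1$, let $\No(Q)$ be the set of $P\in\W$ in the same phase as $Q$ with
\[
C_1^{-1}\le\ell(P)/\ell(Q)\le C_1\quad\text{and}\quad\dist(P,Q)\le C_1(\ell(P)+\ell(Q)).
\]
This relation is symmetric. By doubling, $\#\No(Q)\lesssim1$, and $\mu(P)\simeq\mu(Q)$ for $P\in\No(Q)\cup\{\wh Q\}$.

\subsection{Construction of the metric}
Given $q\ge1$ and a small $\eta>0$, fix an even integer $M$ with $\log(M/2)\ge\eta^{-3q}$, and put
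\[
\beta:=\eta^q/M,\qquad h_Q:=\eta\ell(Q),\qquad\Z_M:=\Z/M\Z.
\]
Let $|i-j|\le M/2$ denote the cyclic distance on $\Z_M$. Objects defined using the metric $\wt d$ carry a tilde.

\begin{lem}\label{lem:metric}
There is a constant $q\ge1$ such that for every small $\eta>0$ there is a metric $\wt d$ on $X$, bi-Lipschitz equivalent to $d$ with constant depending on $\eta$, with the following properties. To each $Q\in\W$ correspond a finite connected graph $Z_Q$ with marked vertices $z_Q^-$ and $z_Q^+$, a probability vector $\pi_Q$ on $Z_Q$, and disjoint measurable sets $S_Q(z,i)\subset Q$, for $z\in Z_Q$ and $i\in\Z_M$. Call $S_Q(z):=\bigcup_iS_Q(z,i)$ a \emph{cluster}, and let $T_Q:=Q\setminus\bigcup_zS_Q(z)$. Then:
\begin{enumerate}
\item[(F1)] $\pi_Q\ge\eta^q$, $\pi_Q(z_Q^\pm)\ge1/3$, $\mu(T_Q)\le\beta\mu(Q)$, and
\[
\frac12\le\frac{M\mu(S_Q(z,i))}{\pi_Q(z)\mu(Q)}\le2.
\]
\item[(F2)] Each $S_Q(z)$, as well as $S_Q(z_Q^+)\cup S_{\wh Q}(z_{\wh Q}^-)$, has $\wt d$-diameter at most $Ch_Q$. For each $x\in Q$, the ball $\wt B(x,Ch_Q)$ contains some $S_Q(z)$.
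\item[(F3)] If $z,z'\in Z_Q$ are adjacent, $1\le k\le M/2$, $x\in S_Q(z,i)$, and $y\in S_Q(z',i+k)$, then
\[
\wt K_s(x,y)\gtrsim\frac{M}{k\,h_Q^s\,\mu(Q)}.
\]
\item[(F4)] For $x\in Q$, the cubes of $\No(Q)$ cover almost all of $\wt B(x,\ell(Q)/2)$.
\item[(F5)] For $x\in Q$, we have $\int_X|\chi_E(x)-\chi_E(y)|\wt K_s(x,y)\,d\mu(y)\lesssim\ell(Q)^{-s}$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The graphs.} Let $\kappa:X\to\ell^\infty(X)$ be an isometric embedding. Give $V:=\ell^\infty(X)\times\R$ the maximum norm, and define the Lipschitz map
\[
\iota:X\to V,\qquad\iota(x):=(\kappa(x),\lambda\sigma(x)).
\]
Put $z_Q^-:=\iota(x_Q)$ and $z_Q^+:=\iota(x_{\wh Q})$. Let $Y_Q\subset V$ be the union of the segments joining $z_Q^+$ to the points of $\iota(Q)$. This set is connected and has diameter $\lesssim\ell(Q)$.

Take a $c\,h_Q$-net in $Q$, for a small constant $c$, and subdivide the corresponding segments. This gives a finite set $Z_Q\subset Y_Q$ containing $z_Q^\pm$, such that each point of $Y_Q$ is at distance less than $h_Q/2$ from $Z_Q$. By doubling, $\#Z_Q\le\frac13\eta^{-q}$ for a suitable constant $q$ and all small $\eta$. Declare distinct $z,z'\in Z_Q$ adjacent if $\|z-z'\|\le h_Q$. This graph is connected because $Y_Q$ is. Let $\pi_Q$ be the average of three probability vectors: the uniform one and the point masses at $z_Q^-$ and $z_Q^+$. Then $\pi_Q\ge\eta^q$ and $\pi_Q(z_Q^\pm)\ge1/3$.

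\emph{The clusters.} By \eqref{eq:reverse}, there is $n$, depending on $\eta$ but not on $Q$, such that the dyadic cubes $n$ generations below $Q$ have measure at most $\beta\mu(Q)/4$. List these cubes and group consecutive ones. In this way we obtain disjoint open sets $O_Q(z,i)$, covering almost all of $Q$, whose measures differ from $\pi_Q(z)\mu(Q)/M$ by at most $\beta\mu(Q)/4$. Let
\[
S_Q(z,i):=\{x\in O_Q(z,i):\dist(x,X\setminus O_Q(z,i))\ge\tau\ell(Q)\}.
\]
By \eqref{eq:thin}, we can choose $\tau\in(0,1)$, depending on $\eta$ but not on $Q$, so that $\mu(T_Q)\le\beta\mu(Q)/4$. Since $\pi_Q(z)/M\ge\beta$, (F1) follows.

\emph{The metric.} Define a metric $\varrho$ on $\Z_M$ by $\varrho(i,j):=1+|i-j|/M$ for $i\ne j$. Let $e_i:=2-\varrho(i,\cdot)\in\ell^\infty(\Z_M)$, so that
\[
\|e_i\|=2\quad\text{and}\quad\|e_i-e_j\|=\varrho(i,j).
\]
For $x\in O=O_Q(z,i)$, let $\varphi(x):=\min\{1,\dist(x,X\setminus O)/(\tau\ell(Q))\}$ and
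\begin{align*}
f(x)&:=\iota(x)+\min\{2\varphi(x),1\}\,(z_Q^+-\iota(x))+(2\varphi(x)-1)_+\,(z-z_Q^+),\\
g_Q(x)&:=\varphi(x)h_Qe_i.
\end{align*}
Set $f=\iota$ and $g_Q=0$ wherever they have not been defined. As $\varphi$ increases, $f$ moves along a segment from $\iota(x)$ to $z_Q^+$, and then along a segment to $z$. Hence $f(Q)\subset Y_Q$. On $S_Q(z,i)$ we have $f=z$ and $g_Q=h_Qe_i$. Define
\[
\wt d(x,y):=\max\Big\{\eta\,d(x,y),\ \|f(x)-f(y)\|,\ \sup_{Q\in\W}\|g_Q(x)-g_Q(y)\|\Big\}.
\]

Consider $\Psi:=(f-\iota,(g_Q)_Q)$, with the supremum norm on its range. It vanishes outside the disjoint open sets $O_Q(z,i)$. On each such set $O$, it is $C/\tau$-Lipschitz and satisfies $\|\Psi(x)\|\le(C/\tau)\dist(x,X\setminus O)$. So $\Psi$ is $2C/\tau$-Lipschitz on $X$, and $\wt d$ is a metric bi-Lipschitz equivalent to $d$.

We also need a comparison which is uniform in $\eta$. Let $f_2$ be the real coordinate of $f$. Since $f(Q)\subset Y_Q$, the function $f_2$ has the same sign as $\sigma$, and
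\begin{equation}\label{eq:height}
\|\Psi\|\lesssim\delta\ \text{ and }\ |f_2|\simeq\delta\ \text{ on }X,\qquad|f_2|\ge\lambda\inf_Q\delta\ge2\lambda\ell(Q)\ \text{ on }Q.
\end{equation}
Thus $\wt d(x,y)\lesssim d(x,y)+\delta(x)+\delta(y)$ and $d(x,y)\lesssim\wt d(x,y)+\delta(x)+\delta(y)$. Moreover, $\delta(y)\le\delta(x)+d(x,y)$ and $\delta(y)\simeq|f_2(y)|\lesssim\delta(x)+\wt d(x,y)$. Therefore
\begin{equation}\label{eq:coarse}
\wt d(x,y)+\delta(x)\simeq d(x,y)+\delta(x),\qquad x,y\in X.
\end{equation}

\emph{Proof of (F2).} For $x,y\in Q\cup\wh Q$, the first and third terms in the definition of $\wt d(x,y)$ are $\lesssim h_Q$. The map $f$ is constant on $S_Q(z)$ and on $S_Q(z_Q^+)\cup S_{\wh Q}(z_{\wh Q}^-)$. For $x\in Q$, the point $f(x)\in Y_Q$ is within $h_Q/2$ of $Z_Q$. These facts give (F2).

\emph{Proof of (F3).} For $x,y$ as in (F3), we have $r:=\wt d(x,y)=h_Q(1+k/M)<2h_Q$. Since $\|g_Q(x)\|=2h_Q$ and $g_Q=0$ outside $Q$, the ball $\wt B(x,r)$ lies in $Q$. It can meet $S_Q(z'',j)$ only if $|i-j|\le k$. By (F1),
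\[
\mu(\wt B(x,r))\le\beta\mu(Q)+(2k+1)\frac{2\mu(Q)}M\le\frac{7k\mu(Q)}M.
\]
The same bound holds for $\wt B(y,r)$, and (F3) follows.

\emph{Proof of (F4).} If $x\in Q$ and $\wt d(x,y)<\ell(Q)/2$, then by \eqref{eq:height} the numbers $f_2(x)$ and $f_2(y)$ have the same sign and comparable size. So $y$ lies in the phase of $Q$, and $\delta(y)\simeq\ell(Q)$. By \eqref{eq:coarse}, $d(x,y)\lesssim\ell(Q)$. Hence any cube of $\W$ containing $y$ belongs to $\No(Q)$, provided that the constant $C_1$ is large enough.

\emph{Proof of (F5).} Let $x\in Q$ and $r_x:=|f_2(x)|\simeq\ell(Q)$. The other phase does not meet $\wt B(x,r_x)$. We claim that
\begin{equation}\label{eq:home}
S_Q(z_Q^-)\subset\wt B(x,r_x).
\end{equation}
Let $y\in S_Q(z_Q^-)$. Then $f_2(y)$ has the sign of $f_2(x)$, and $0<|f_2(y)|=\lambda\delta(x_Q)\le\frac32r_x$. So $|f_2(x)-f_2(y)|<r_x$. The $\ell^\infty(X)$ coordinates of $f(x)$ and $f(y)$ differ by at most $\diam(Q\cup\wh Q)\le\lambda\ell(Q)$. The other terms in $\wt d(x,y)$ are at most $4h_Q\le\lambda\ell(Q)$. Since $\lambda\ell(Q)<r_x$, this proves \eqref{eq:home}.

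It follows that $\mu(\wt B(x,r))\simeq\mu(B(x,r))$ for all $r\ge r_x$. Indeed, \eqref{eq:coarse} and doubling give the upper bound. They also give the lower bound when $r$ exceeds a large constant times $\ell(Q)$. For the remaining $r$, \eqref{eq:home} and (F1) give $\mu(\wt B(x,r))\ge\mu(Q)/6\gtrsim\mu(B(x,r))$. Now (F5) follows from \eqref{eq:tail}, applied to $\wt d$ with $r=r_x$.
\end{proof}

\subsection{A Hardy inequality with small constant}
Chains of Whitney cubes are a standard tool for fractional Hardy inequalities, see for example \cite{DV}. The point of the next proposition is that the constant tends to zero with $\eta$.

\begin{prop}\label{prop:Hardy}
Assume (F1)--(F5), with $\eta$ sufficiently small. Let $\Omega$ be a bounded open set such that every cube of $\W$ meeting $\Omega$ is active. Then for every measurable $A\subset E\cap\Omega$,
\begin{equation}\label{eq:Hardy}
\sum_{Q\in\W}\frac{\mu(A\cap Q)}{\ell(Q)^s}\lesssim\eta^{s/2}\,\wt L_s(A,E\setminus A),
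\end{equation}
and the same holds with $E^c$ in place of $E$. Moreover, $E$ minimizes $\wt\J^s_\Omega$, and up to null sets it is the only minimizer with its exterior data.
\end{prop}

\begin{proof}
By symmetry it suffices to prove \eqref{eq:Hardy} for $E$. All cubes in Steps 1--3 are cubes of $\W$ contained in $E$. Let $u:=\chi_A$ and
\[
D(x):=\int_E|u(x)-u(y)|\wt K_s(x,y)\,d\mu(y),\qquad D_Q:=\int_QD\,d\mu,
\]
so that $\sum_QD_Q=2\wt L_s(A,E\setminus A)$. Put
\[
u_Q(z):=\frac1M\sum_{i\in\Z_M}\fint_{S_Q(z,i)}u\,d\mu,\qquad\bar u_Q:=u_Q(z_Q^-),\qquad u_Q^*:=\max_{z\in Z_Q}u_Q(z).
\]

\emph{Step 1: clusters in one cube.} Let $z,z'\in Z_Q$ be adjacent and let $1\le k\le M/2$. By (F1) and (F3),
\begin{align*}
|u_Q(z)-u_Q(z')|&\le\frac1M\sum_i\fint_{S_Q(z,i)}\fint_{S_Q(z',i+k)}|u(x)-u(y)|\,d\mu(y)\,d\mu(x)\\
&\lesssim\frac{k\,h_Q^s}{\eta^{2q}\mu(Q)}\sum_i\int_{S_Q(z,i)}\int_{S_Q(z',i+k)}|u(x)-u(y)|\wt K_s(x,y)\,d\mu(y)\,d\mu(x).
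\end{align*}
Divide by $k$ and sum over $k$. The domains of integration are disjoint, and $\sum_{k\le M/2}1/k\ge\eta^{-3q}$. Hence $|u_Q(z)-u_Q(z')|\lesssim\eta^{q+s}D_Q/w_Q$. The graph $Z_Q$ is connected, and by (F1) it has at most $\eta^{-q}$ vertices. Therefore
\begin{equation}\label{eq:step1}
w_Q|u_Q(z)-\bar u_Q|\lesssim\eta^sD_Q\qquad\text{for all }z\in Z_Q.
\end{equation}

\emph{Step 2: chains of cubes.} Let $x\in S_Q(z_Q^+)$ and $y\in S_{\wh Q}(z_{\wh Q}^-)$, with $Q$ active. By (F2), (F4), and \eqref{eq:Klower}, we have $\wt K_s(x,y)\gtrsim1/(h_Q^s\mu(Q))$. By (F1), the sets $S_Q(z_Q^+,i)$ and $S_{\wh Q}(z_{\wh Q}^-,j)$ have measure $\gtrsim\mu(Q)/M$. Averaging over all $i$ and $j$, we get
\[
|u_Q(z_Q^+)-\bar u_{\wh Q}|\lesssim\frac1{\mu(Q)^2}\int_{S_Q(z_Q^+)}\int_{S_{\wh Q}(z_{\wh Q}^-)}|u(x)-u(y)|\,d\mu(y)\,d\mu(x)\lesssim\frac{\eta^sD_Q}{w_Q}.
\]
Together with \eqref{eq:step1}, this gives $w_Q|\bar u_Q-\bar u_{\wh Q}|\lesssim\eta^sD_Q$.

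Each sequence $P,\wh P,\dots$ either reaches a cube which is not active, or has $\ell\to\infty$. In both cases it reaches a cube $Q$ disjoint from $\Omega$, for which $\bar u_Q=0$. Telescoping and using \eqref{eq:Carleson}, we obtain
\[
\sum_Pw_P\bar u_P\le\sum_{Q\text{ active}}|\bar u_Q-\bar u_{\wh Q}|\sum_{P\preceq Q}w_P\lesssim\eta^s\sum_QD_Q.
\]
By \eqref{eq:step1} again,
\begin{equation}\label{eq:step2}
\sum_Pw_Pu_P^*\lesssim\eta^s\sum_QD_Q.
\end{equation}

\emph{Step 3: from points to clusters.} Fix $x\in Q$. Let $G(r)$ be the union of those clusters $S_P(z)$, $P\in\No(Q)$, which are contained in $\wt B(x,r)$. By (F2), there is a constant $C_2$ such that, with $\rho_0:=C_2h_Q$, every cluster of a cube in $\No(Q)$ has $\wt d$-diameter at most $\rho_0$, and $G(\rho_0)$ contains a cluster of $Q$. Let
\[
\rho_j:=3^j\rho_0,\qquad J:=\lfloor\tfrac12\log_3(1/\eta)\rfloor.
\]
For small $\eta$ we have $J\ge1$ and $\rho_J\le C_2\eta^{1/2}\ell(Q)\le\ell(Q)/2$. Now $\mu(G(\rho_0))\ge\eta^q\mu(Q)/2$ by (F1), while $\mu(G(\rho_J))\lesssim\mu(Q)$. Since $\eta^{-1}\le81^J$, there is $0\le j<J$ with
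\[
\mu(G(\rho_{j+1}))\le(C\eta^{-q})^{1/J}\mu(G(\rho_j))\lesssim\mu(G(\rho_j)).
\]

Put $G:=G(\rho_j)$. By (F4), almost all of $\wt B(x,2\rho_j)$ is covered by $G(\rho_{j+1})$ and the sets $T_P$, $P\in\No(Q)$. The latter have total measure $\lesssim\beta\mu(Q)\lesssim\mu(G)$. Hence $\mu(\wt B(x,2\rho_j))\lesssim\mu(G)$, and \eqref{eq:Klower} gives
\[
\fint_G|u(x)-u(y)|\,d\mu(y)\lesssim\rho_j^sD(x)\lesssim\eta^{s/2}\ell(Q)^sD(x).
\]
By (F1), the mean of $u$ over a cluster $S_P(z)$ is at most $4u_P(z)$. As $G$ is a disjoint union of clusters, we conclude that
\[
u(x)\lesssim\sum_{P\in\No(Q)}u_P^*+\eta^{s/2}\ell(Q)^sD(x).
\]
Integrate over $Q$, divide by $\ell(Q)^s$, and sum over $Q$. By \eqref{eq:step2}, this proves \eqref{eq:Hardy}.

\emph{Step 4: minimality.} By (F5), $\wt\J^s_\Omega(E)\lesssim\sum_{Q\cap\Omega\ne\varnothing}w_Q<\infty$. By (F5) and \eqref{eq:Hardy}, if $\eta$ is small enough, independently of $\Omega$, then
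\[
\wt L_s(A,E^c)\le\tfrac12\wt L_s(A,E\setminus A)\quad\text{and}\quad\wt L_s(A',E)\le\tfrac12\wt L_s(A',E^c\setminus A')
\]
for all measurable $A\subset E\cap\Omega$ and $A'\subset\Omega\setminus E$. For $F=(E\setminus A)\cup A'$, identity \eqref{eq:difference} then yields
\[
\wt\J_\Omega^s(F)-\wt\J_\Omega^s(E)\ge\tfrac12\wt L_s(A,E\setminus A)+\tfrac12\wt L_s(A',E^c\setminus A').
\]
By \eqref{eq:Hardy}, the right side is positive unless $A$ and $A'$ are null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Assume (a). The space $(X,\wt d,\mu)$ is doubling, and $E$ is normalized in it. Apply Theorem~\ref{thm:gap} there with $\Omega=\wt B(x_0,2R)$, for $x_0\in\partial E$ and $R$ less than a small multiple of $r_0$. This gives (b) for $\wt d$. Condition (b) is invariant under bi-Lipschitz changes of the metric, so it holds for $d$, with $R_0$ a constant multiple of $r_0$.

Assume (b). Since $\ell(Q)\le\delta$ on $Q$, the set $\{\delta<c_1R_0\}$ meets only active cubes. Lemma~\ref{lem:metric} and Proposition~\ref{prop:Hardy} now give (a), including uniqueness, with $r_0=c_1R_0$.
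\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
The von Koch snowflake domain in $\R^2$ satisfies \eqref{eq:porous} for $R<1$. The left side of \eqref{eq:decay} is comparable to $(r/R)^{2-D}R^2$, where $D=\log4/\log3$. So this domain satisfies condition (a) of Theorem~\ref{thm:char} exactly when $s<2-D$. By \cite{Lom}, this is also the range in which its $s$-perimeter is finite.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
We construct minimizers with the stated dimensions. In both cases $\partial E$ will have Hausdorff codimension $1-\alpha<1$ in every ball centered on it, and $\partial E=\partial^*E$ by \eqref{eq:porous}. The perimeter is then infinite in these balls, since by \cite{A} finite perimeter in an open set forces $\partial^*E$ to have locally finite $\Ha^{-1}$ measure there.

(i) Let $a:=2^{-1/\alpha}$, and let $\Ca_0\subset[0,1]$ be the Cantor set generated by $x\mapsto ax$ and $x\mapsto1-a+ax$. Put $\Ca:=\bigcup_{k\ge0}a^{-k}\Ca_0$, a closed set of dimension $\alpha$. For each $k\in\Z$, it is covered by disjoint construction intervals of length $a^k$, each with a central open gap of length $(1-2a)a^k$. Let $E_1$ be the union of the gaps with $k$ even.

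Every construction interval contains gaps of both parities with length comparable to its own. So $E_1$ is normalized, $\partial E_1=\Ca$, and \eqref{eq:porous} holds at all scales. If $a^k\le R$, an interval of length $2R$ meets $\lesssim(R/a^k)^\alpha$ construction intervals of length $a^k$. So \eqref{eq:decay} holds at all scales with $t=1-\alpha>s$. The set $E_1\times\R^{n-1}$ inherits both properties, and Theorem~\ref{thm:char} applies with $R_0=\infty$.

(ii) We realize (F1)--(F5) by attaching edges to the line. Take $\W$, $x_Q$, and $\wh Q$ from Section~\ref{sec:Whitney} for $E_1\subset\R$, using the usual open dyadic intervals with $\ell(Q)=|Q|$. All of them are active. Let $q=2$, let $\eta<1/9$ be small, and define $M$, $\beta$, and $h_Q$ as before.

First, for each $Q$, attach an arc of length $|x_Q-x_{\wh Q}|$ joining $z_Q^-:=x_Q$ to $z_Q^+:=x_{\wh Q}$. Call the resulting length space $Y'$, and let $Y_Q$ be the union of $Q$ and this closed arc. Choose $Z_Q\subset Y_Q$, containing $z_Q^\pm$ and with $\#Z_Q\lesssim1/\eta$, so that each point of $Y_Q$ is at distance less than $h_Q/2$ from $Z_Q$. Define adjacency and $\pi_Q$ as in Lemma~\ref{lem:metric}, using the distance in $Y'$. Next, for each $z\in Z_Q$ and $i\in\Z_M$, add a new vertex $v_Q(z,i)$ and the following edges:
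\begin{itemize}
\item an edge of length $2h_Q$ from $v_Q(z,i)$ to $z$;
\item an edge of length $h_Q(1+|i-j|/M)$ from $v_Q(z,i)$ to $v_Q(z',j)$, whenever $z,z'$ are adjacent and $i\ne j$;
\item an edge $S_Q(z,i)$ of length $h_Q/M$, with one end at $v_Q(z,i)$ and the other end free.
\end{itemize}
Let $Y$ be the resulting length space. No attachment creates a shortcut, so the inclusions $\R\subset Y'\subset Y$ are isometric.

Let $Q^\sharp$ consist of $Q$ and all points added for $Q$, and put $T_Q:=Q^\sharp\setminus\bigcup_{z,i}S_Q(z,i)$. Let $\nu$ be the measure which is a constant multiple of length on each $S_Q(z,i)$ and each $T_Q$, vanishes elsewhere, and satisfies
\[
\nu(S_Q(z,i))=(1-\beta)\pi_Q(z)|Q|/M,\qquad\nu(T_Q)=\beta|Q|.
\]
Thus $\nu(Q^\sharp)=|Q|$. Set $E:=E_1\cup\bigcup_{Q\subset E_1}Q^\sharp$ and $\delta:=\dist_Y(\cdot,\Ca)$. Each point of $Q^\sharp$ is within $3h_Q$ of $Z_Q$, and each cluster $S_Q(z)$ lies within $3h_Q$ of $z$. Hence $\diam Q^\sharp\lesssim\ell(Q)$, and $\ell(Q)\le\delta\lesssim\ell(Q)$ on $Q^\sharp$. Every path between the two phases meets $\Ca$, so $E$ is normalized and $\partial E=\Ca$.

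We check (F1)--(F5) in $(Y,\nu)$, with the pieces $Q^\sharp$ in place of the cubes. Properties (F1), (F2), and (F4) follow from the preceding paragraph. For $x,y$ as in (F3), we have $d_Y(x,y)\le h_Q(1+(k+2)/M)<2h_Q$. A path of at most this length from $x$ cannot reach $Y'$, and it traverses at most one edge of the second type. So it stays in $Q^\sharp$, and it reaches $S_Q(z'',j)$ only if $|i-j|\le k+2$. The same reasoning applies to $y$. Both balls in the kernel thus have measure at most $8k|Q|/M$, which proves (F3).

For (F5), let $x\in Q^\sharp$ and take $z\in Z_Q$ within $3h_Q$ of $x$. There is $p\in\{z_Q^-,z_Q^+\}$ with $d_Y(z,p)\le\delta(z)-\ell(Q)$. Indeed, if $z\in Q$ we take $p=x_Q$, and otherwise we take the end of the arc through which a shortest path in $Y'$ from $z$ to $\Ca$ passes. As $9h_Q<\ell(Q)$, we get $S_Q(p)\subset B(x,\delta(x))$, and so $\nu(B(x,\delta(x)))\gtrsim\ell(Q)$. If $r\ge\delta(x)$, every piece $P^\sharp$ meeting $B(x,r)$ has $P\subset(x_Q-Cr,x_Q+Cr)$. If $r$ exceeds a large constant times $\ell(Q)$, then $B(x,r)$ contains every $P^\sharp$ for which $P$ meets $(x_Q-r/C,x_Q+r/C)$. Hence, uniformly in $\eta$,
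\begin{equation}\label{eq:linear}
\nu(B(x,r))\simeq r\qquad\text{for }r\ge\delta(x).
\end{equation}
The other phase does not meet $B(x,\delta(x))$, so \eqref{eq:tail} gives (F5).

Apart from (F1)--(F5), the proof of Proposition~\ref{prop:Hardy} uses the cubes only through the numbers $\ell(Q)$ and $\mu(Q)$, the map $Q\mapsto\wh Q$, and the families $\No(Q)$. These are unchanged. Also, the intervals $Q$ whose pieces meet a given bounded subset of $Y$ lie in a bounded subset of $\R$. So that proof applies, and for a fixed small $\eta$ the set $E$ minimizes $\J_\Omega^s$ for every bounded open $\Omega\subset Y$.

It remains to check the properties of $Y$, and here constants may depend on $\eta$. Each piece has compact closure, and a bounded set meets only finitely many pieces of diameter larger than a given positive number. So $Y$ is a proper length space, hence complete and geodesic. Each piece consists of a bounded number of edges and has total length comparable to $|Q|$. Since also $\Ha^1(\Ca)=0$, we have $\nu\simeq\Ha^1$, and therefore $\nu(B(x,r))\gtrsim r$. The reverse bound follows from \eqref{eq:linear} when $r\ge\delta(x)/2$. A smaller ball meets a bounded number of edges, each in length $\lesssim r$. Thus $Y$ is Ahlfors $1$-regular. Finally, let $g$ be an upper gradient of $u$, and join $x,y\in B=B(x_0,r)$ to $x_0$ by geodesics. Then
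\[
|u(x)-u(y)|\le2\int_Bg\,d\Ha^1\lesssim r\fint_Bg\,d\nu,
\]
which implies the $(1,1)$-Poincar\'e inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} L. Ambrosio, \emph{Fine properties of sets of finite perimeter in doubling metric measure spaces}, Set-Valued Anal. 10 (2002), 111--128.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990), 601--628.

\bibitem{CSV} E. Cinti, J. Serra, and E. Valdinoci, \emph{Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces}, J. Differential Geom. 112 (2019), 447--504.

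\bibitem{DS} G. David and S. Semmes, \emph{Quasiminimal surfaces of codimension 1 and John domains}, Pacific J. Math. 183 (1998), 213--277.

\bibitem{DPV} E. Di Nezza, G. Palatucci, and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{DSVV} S. Dipierro, O. Savin, E. Valdinoci, and R. Villa, \emph{Regularity theory for non-local almost minimal surfaces via Euler--Lagrange inequalities at small scales}, arXiv:2610.38940.

\bibitem{DV} B. Dyda and A. V. V\"ah\"akangas, \emph{A framework for fractional Hardy inequalities}, Ann. Acad. Sci. Fenn. Math. 39 (2014), 675--689.

\bibitem{FR} D. Faraco and K. M. Rogers, \emph{The Sobolev norm of characteristic functions with applications to the Calder\'on inverse problem}, Q. J. Math. 64 (2013), 133--147.

\bibitem{HP} P. Hashash and A. Poliakovsky, \emph{Fine properties of Besov functions $B^r_{q,\infty}$ in metric spaces}, arXiv:2603.12954.

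\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, and J. T. Tyson, \emph{Sobolev spaces on metric measure spaces}, New Mathematical Monographs 27, Cambridge University Press, 2015.

\bibitem{KKLS} J. Kinnunen, R. Korte, A. Lorent, and N. Shanmugalingam, \emph{Regularity of sets with quasiminimal boundary surfaces in metric spaces}, J. Geom. Anal. 23 (2013), 1607--1640.

\bibitem{K} J. Kline, \emph{Regularity of sets of finite fractional perimeter and nonlocal minimal surfaces in metric measure spaces}, arXiv:2401.04891.

\bibitem{KLLZ} J. Kline, P. Lahti, J. Li, and X. Zhou, \emph{Geometric inequalities related to fractional perimeter: fractional Poincar\'e, isoperimetric, and boxing inequalities in metric measure spaces}, arXiv:2511.04187.

\bibitem{KZ} P. Koskela and X. Zhong, \emph{Hardy's inequality and the boundary size}, Proc. Amer. Math. Soc. 131 (2003), 1151--1158.

\bibitem{L} P. Lahti, \emph{Federer's characterization of sets of finite perimeter in metric spaces}, Anal. PDE 13 (2020), 1501--1519.

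\bibitem{LLN} P. Lahti, Y. Li, and K. Nguyen, \emph{Weak Harnack inequality and Cartan property for nonlocal $W^{s,1}$-minimizers}, arXiv:2603.21121.

\bibitem{Leh} J. Lehrb\"ack, \emph{Hardy inequalities and Assouad dimensions}, J. Anal. Math. 131 (2017), 367--398.

\bibitem{Lom} L. Lombardini, \emph{Fractional perimeter from a fractal perspective}, arXiv:1603.06088.

\bibitem{PS} A. C. Ponce and D. Spector, \emph{A boxing inequality for the fractional perimeter}, arXiv:1703.06195.

\bibitem{V} A. Visintin, \emph{Generalized coarea formula and fractal sets}, Japan J. Indust. Appl. Math. 8 (1991), 175--201.

\bibitem{Za} Z. Zahorski, \emph{Sur l'ensemble des points de non-d\'erivabilit\'e d'une fonction continue}, Bull. Soc. Math. France 74 (1946), 147--178.

\end{thebibliography}

\end{document}
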